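\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\def\T{\mathrm{T}}
\def\End{\mathrm{End}}
\def\eCl{\mathrm{Cl}^0}
\def\Id{\mathrm{Id}}
\def\Spin{\mathrm{Spin}}
\def\d{\mathrm{d}}
\def\n{\nabla}
\def\fg{\mathfrak{g}}
\def\fz{\mathfrak{z}}
\def\fs{\mathfrak{s}}
\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\title[Closedness of Clifford-Weyl Structures]
{A Short Proof of the Closedness of Clifford-Weyl Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Hadfield and Moroianu that the Weyl connection of a Clifford-Weyl structure is closed outside six low-dimensional cases. In rank at least five and dimension greater than eight, restriction to quaternionic subspaces shows that the Faraday form changes sign under five involutions whose product is $\pm\Id$, and so must vanish.
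\end{abstract}

\maketitle

\section{Introduction}

Even Clifford structures, due to Moroianu and Semmelmann \cite{MS}, form a family of geometries whose first two members are almost Hermitian and almost quaternion Hermitian geometry. Such a structure is an action $\varphi$ on $\T M$ of the even Clifford algebra of a Euclidean bundle $E$, in which $\Lambda^2E$ acts skew-symmetrically. Those which are parallel for a Levi-Civita connection are classified in \cite{MS}. Hadfield and Moroianu \cite{HM} considered those which are parallel for a Weyl connection, called them Clifford-Weyl structures, and proved that they are almost always locally Riemannian.

\begin{theorem}[{\cite[Theorem 1]{HM}}]\label{thm:main}
The Weyl connection of a Clifford-Weyl structure of rank $r\ge2$ on a connected conformal manifold of dimension $n$ is closed, except possibly when
\begin{enumerate}[leftmargin=*, label=(\roman*)]
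\item $(n,r)$ is one of $(2,2)$, $(4,2)$, $(4,3)$, $(4,4)$, $(8,8)$; or
\item $(n,r)=(8,4)$ and $\varphi$ is injective on $\Lambda^2E$.
\end{enumerate}
\end{theorem}

For $r\ge5$, the proof in \cite{HM} starts from a linear system relating the Faraday form $F$ to the curvature forms of $E$, and eliminates the latter by a long sequence of contractions with Lefschetz-type operators. The lower ranks rely on the known non-degeneracy of the K\"ahler and Kraines forms. The question can also be approached through the list of holonomy groups of non-closed Weyl connections \cite{BM,G}, but that list rests on the Merkulov-Schwachh\"ofer classification \cite{MeS}. The purpose of this note is to give a short, self-contained proof which needs neither the elimination nor any classification.

The starting point is classical: an invariant form $\alpha$ of positive degree satisfies $F\wedge\alpha=0$, so $F=0$ if $\alpha$ is sufficiently non-degenerate. This principle is stated for general $G$-structures by Agricola and Friedrich \cite[Section 2]{AF}, who note that it applies to $\Spin(9)$. For the quaternionic and $\Spin(7)$ cases see \cite{PPS,O} and \cite{C}. In large rank, however, the natural analogue of the Kraines four-form \cite{K} may vanish identically.

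The new step is to apply the principle on a subspace, to a form which is not itself invariant. The product of four orthonormal vectors of $E$ acts on the tangent space as an involution with quaternionic eigenspaces. For $r=4$ this splitting is parallel, and it is used in \cite{MS,HM}. For $r\ge5$ it need not be parallel, but the resulting error terms vanish on each eigenspace. If $n>8$, the quaternionic argument therefore shows that $F$ vanishes on both eigenspaces, which means that the involution changes the sign of $F$. Five such involutions have product $\pm\Id$, so $F=-F$.

Section~\ref{sec:preliminaries} fixes notation and proves two lemmas, which settle the ranks $2,3,5,6,7$ simultaneously. Section~\ref{sec:largerank} proves the theorem for $r\ge5$, and Section~\ref{sec:smallrank} for $r\le4$. Section~\ref{sec:generic}, which is not needed for the proof, shows where the argument stops in the excluded cases.

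\section{Preliminaries}\label{sec:preliminaries}

Let $(M^n,c)$ be a connected conformal manifold and fix a metric $g\in c$. A Weyl connection is a torsion-free connection $D$ such that $Dg=-2\theta\otimes g$ for some one-form $\theta$. It is closed if its Faraday form $F:=\d\theta$ vanishes.

\begin{definition}[\cite{HM}]
A \emph{Clifford-Weyl structure} of rank $r\ge2$ on $(M,c)$ consists of a Weyl connection $D$, an oriented (locally defined) Euclidean bundle $(E,h)$ of rank $r$ with a metric connection $\n^E$, and a morphism of unital algebra bundles $\varphi:\eCl(E,h)\to\End(\T M)$ which is parallel for $\n^E\otimes D$ and takes skew-symmetric values on $\Lambda^2E$.
\end{definition}

We work at a single point $x\in M$ and write $V:=\T_xM$, so it does not matter that $E$ is only locally defined. We use $g$ to identify vectors with one-forms, and a skew-symmetric endomorphism $J$ with the two-form $g(J\cdot,\cdot)$. A form on a subspace $W\subset V$ is extended by zero on $W^\perp$, so that $\Lambda^pW\subset\Lambda^pV$. Forms carry their usual scalar product, for which an orthogonal complex structure on an $m$-dimensional space has square norm $m/2$. An endomorphism $B$ acts on forms as the derivation
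\[
(B\cdot\alpha)(X_1,\dots,X_p):=-\sum_a\alpha(X_1,\dots,BX_a,\dots,X_p).
\]
If $B$ is skew-symmetric, this action commutes with the Hodge star, and on two-forms it is the commutator with $B$.

Take any orthonormal basis $\xi_1,\dots,\xi_r$ of $E_x$ and put $J_{ij}:=\varphi(\xi_i\xi_j)$ for $i\ne j$. These endomorphisms are skew-symmetric and, for mutually distinct indices,
\begin{equation}\label{eq:relations}
J_{ij}=-J_{ji},\qquad J_{ij}^2=-\Id,\qquad J_{ij}J_{ik}=J_{jk},\qquad J_{ij}J_{kl}=J_{kl}J_{ij}.
\end{equation}
Thus two of them anticommute if they share exactly one index, and commute otherwise. They span a Lie subalgebra $\fg\subset\mathfrak{so}(V)$, whose centraliser in $\mathfrak{so}(V)$ we denote by $\fz$.

From $Dg=-2\theta\otimes g$ we get $R^D_{X,Y}\cdot g=-2F(X,Y)g$, so
\[
R^D_{X,Y}=F(X,Y)\,\Id+R_{X,Y}
\]
with $R_{X,Y}$ skew-symmetric. The curvature $R^E_{X,Y}$, like every element of $\mathfrak{so}(E_x)$, acts on the Clifford algebra as the commutator with some $b\in\Lambda^2E_x$. Since $\varphi$ is parallel, $[R_{X,Y},J_{ij}]=[\varphi(b),J_{ij}]$ for all $i\ne j$. Therefore
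\begin{equation}\label{eq:curvature}
R_{X,Y}\in\fg+\fz\qquad\forall\ X,Y\in V.
\end{equation}

\begin{lemma}\label{lem:bianchi}
Let $\alpha\in\Lambda^pV$ with $p\ge1$, and let $U\subset V$ be a subspace. If $(B\cdot\alpha)|_U=0$ for all $B\in\fg+\fz$, then $(F\wedge\alpha)|_U=0$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis of $V$. The operator
\[
\alpha\mapsto\sum_{a<b}e_a\wedge e_b\wedge(R^D_{e_a,e_b}\cdot\alpha)
\]
is a derivation of the exterior algebra. It vanishes on one-forms by the first Bianchi identity, and hence on all forms. As $\Id\cdot\alpha=-p\alpha$, this means that
\[
p\,F\wedge\alpha=\sum_{a<b}e_a\wedge e_b\wedge(R_{e_a,e_b}\cdot\alpha).
\]
Now restrict to $U$ and use \eqref{eq:curvature}.
\end{proof}

The second lemma supplies the forms to which the first will be applied. Its cases $s=2$, $s=3$ and $(m,s)=(8,7)$ are familiar from the K\"ahler, Kraines and Cayley forms. One computation covers them all.

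\begin{lemma}\label{lem:form}
Let $W$ be an oriented Euclidean space of dimension $m\ge4$ and let $s\in\{2,3,5,6,7\}$. Suppose that $J_{ij}\in\mathfrak{so}(W)$, $1\le i\ne j\le s$, satisfy \eqref{eq:relations}. Denote their span by $\fs$ and set
\[
\Omega:=\tfrac12\sum_{i<j}J_{ij}\wedge J_{ij},\qquad \Psi:=*\,\Omega\in\Lambda^{m-4}W.
\]
\begin{enumerate}[leftmargin=*, label=(\roman*)]
\item If $B\in\mathfrak{so}(W)$ and $[B,\fs]\subset\fs$, then $B\cdot\Psi=0$.
\item For every Euclidean space $U\supset W$, the map $\beta\mapsto\beta\wedge\Psi$ is injective on $\Lambda^2U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_{ij}$ be conjugation by $J_{ij}$ on $\Lambda^2W$, so that $\sigma_{ij}(X\wedge Y)=J_{ij}X\wedge J_{ij}Y$. The $\sigma_{ij}$ are commuting orthogonal involutions. If $\{i,j\}\ne\{k,l\}$, one of these involutions fixes $J_{ij}$ and changes the sign of $J_{kl}$. Indeed, if the pairs meet we take $\sigma_{ij}$. If they are disjoint, there is a fifth index $t$ because $s\ne4$, and we take $\sigma_{kt}$. Hence the $J_{ij}$ with $i<j$ form an orthogonal basis of $\fs$, each of square norm $m/2$.

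$(i)$ The matrix of $[B,\cdot\,]$ in this basis is skew-symmetric, whereas the wedge product of two-forms is symmetric. So $B\cdot\Omega=\sum_{i<j}[B,J_{ij}]\wedge J_{ij}=0$, and thus $B\cdot\Psi=0$.

$(ii)$ Put $S:=\sum_{i<j}\sigma_{ij}$. With $\tau_1:=\Id$ and $\tau_i:=\sigma_{1i}$ for $i>1$, we have $\sigma_{ij}=\tau_i\tau_j$, so
\[
2S=(\tau_1+\dots+\tau_s)^2-s\,\Id.
\]
(This is a version of a standard contraction identity for gamma matrices.) A sum of commuting involutions has integer eigenvalues and $s$ is not a square, so $S$ is invertible. Moreover, each $J_{kl}$ anticommutes with $2(s-2)$ of the $J_{ij}$, $i<j$, and commutes with the others. So $S$ acts on $\fs$ as the scalar
\[
\lambda=\tbinom s2-4(s-2),
\]
which equals $1,-1,-2,-1,1$ for $s=2,3,5,6,7$ respectively.

For skew-symmetric $J$ we have $\tfrac12(J\wedge J)(X,Y,\cdot,\cdot)=\langle X\wedge Y,J\rangle J-JX\wedge JY$. By linearity, for all $\beta,\gamma\in\Lambda^2W$,
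\begin{equation}\label{eq:pairing}
*(\gamma\wedge\beta\wedge\Psi)=\langle\beta\wedge\gamma,\Omega\rangle
=\Big\langle\sum_{i<j}\langle\beta,J_{ij}\rangle J_{ij}-S\beta,\ \gamma\Big\rangle.
\end{equation}
Suppose that $\beta\in\Lambda^2W$ and $\beta\wedge\Psi=0$. Then $S\beta=\sum_{i<j}\langle\beta,J_{ij}\rangle J_{ij}$. Since $S$ is invertible and preserves $\fs$, we get $\beta\in\fs$, and the equation becomes $\lambda\beta=\frac m2\beta$. As $\lambda\le1<\frac m2$, we conclude that $\beta=0$.

Multiplication by $\Psi$ is then also injective on $\Lambda^0W$ and $\Lambda^1W$, since every non-zero element of these spaces divides a non-zero element of $\Lambda^2W$. It is therefore injective on $\Lambda^2U=\bigoplus_{q=0}^2\Lambda^{2-q}W^\perp\otimes\Lambda^qW$, where it acts on the second factors only.
\end{proof}

The simplest application is to take $U=W=V$ and $s=r$. The form $\Psi$ is then annihilated by $\fg+\fz$ and has degree $n-4$. If $n>4$, Lemma~\ref{lem:bianchi} gives $F\wedge\Psi=0$, and Lemma~\ref{lem:form}$(ii)$ shows that
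\begin{equation}\label{eq:first}
F=0\qquad\text{if $r\in\{2,3,5,6,7\}$ and $n>4$.}
\end{equation}

\section{Large rank Clifford-Weyl structures}\label{sec:largerank}

We begin with a construction valid for all $r\ge4$. The endomorphism
\[
A:=\varphi(\xi_1\xi_2\xi_3\xi_4)=J_{12}J_{34}
\]
is a symmetric involution of $V$. It anticommutes with $J_{ij}$ when $i\le4<j$, and commutes with $J_{ij}$ when $i,j\le4$ or $i,j\ge5$. Let $W$ be a non-zero eigenspace of $A$, with either orientation. The endomorphisms $J_{12},J_{13},J_{23}$ restrict to a quaternionic structure on $W$, so $\dim W$ is a multiple of $4$. Let $\fs\subset\mathfrak{so}(W)$ be the span of these restrictions, and let $\Psi$ be the form on $W$ given by Lemma~\ref{lem:form} with $s=3$. We claim that, as forms on $V$,
\begin{equation}\label{eq:invariance}
B\cdot\Psi=0\qquad\text{if $B\in\fz$, or if $B=J_{ij}$ with $i,j\le4$ or $i,j\ge5$.}
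\end{equation}
Each such $B$ commutes with $A$, so it preserves $W$ and $W^\perp$. By Lemma~\ref{lem:form}$(i)$ it suffices to see that $B|_W$ normalises $\fs$. If $B\in\fz$ or $i,j\ge5$, then $B|_W$ commutes with $\fs$. If $i,j\le4$, then $B|_W$ belongs to the Lie algebra $\fs$, because $J_{a4}=\pm J_{bc}A$ whenever $\{a,b,c\}=\{1,2,3\}$. This proves \eqref{eq:invariance}.

Suppose now that $r\ge5$. Then $J_{15}$ exchanges the two eigenspaces of $A$, so both have dimension $n/2$ and $n$ is a multiple of $8$. If $n=8$ then $r\le8$, since $X,J_{12}X,\dots,J_{1r}X$ are orthonormal for any unit vector $X$. The case $(8,8)$ is excluded, so \eqref{eq:first} applies.

Let therefore $n\ge16$, so that $\Psi$ has positive degree. The only generators of $\fg+\fz$ missing from \eqref{eq:invariance} are the $J_{ij}$ with $i\le4<j$. These map $W$ into $W^\perp$, and $\Psi$ vanishes as soon as one of its arguments lies in $W^\perp$, so $(J_{ij}\cdot\Psi)|_W=0$. Lemma~\ref{lem:bianchi} with $U=W$ gives $F|_W\wedge\Psi=0$, and then $F|_W=0$ by Lemma~\ref{lem:form}$(ii)$. This holds for both eigenspaces of $A$, hence
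\begin{equation}\label{eq:sign}
F(AX,AY)=-F(X,Y)\qquad\forall\ X,Y\in V.
\end{equation}

For $1\le k\le5$, let $A_k$ be the image under $\varphi$ of the product $\xi_1\cdots\xi_5$ with $\xi_k$ omitted. The numbering of the basis was arbitrary, so \eqref{eq:sign} holds for every $A_k$. Each of $\xi_1,\dots,\xi_5$ occurs four times in $A_1\cdots A_5$, so this product is $\pm\Id$. Consequently
\[
F=(A_1\cdots A_5)^*F=(-1)^5F,
\]
and $F=0$. This proves Theorem~\ref{thm:main} for $r\ge5$.

\section{Low rank Clifford-Weyl structures}\label{sec:smallrank}

If $r=2$ then $n$ is even, and if $r=3$ then $n$ is a multiple of $4$. Outside the excluded cases we thus have $n>4$, and \eqref{eq:first} applies.

Let $r=4$ and $n\ne4$. Suppose first that $A$ has an eigenspace $W$ of dimension greater than $4$. The corresponding form $\Psi$ has positive degree, and \eqref{eq:invariance} now says that all of $\fg+\fz$ annihilates it. Lemmas~\ref{lem:bianchi} and~\ref{lem:form}$(ii)$ with $U=V$ give $F=0$.

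Otherwise both eigenspaces have dimension $4$, so $n=8$ and $\operatorname{tr}A=0$. Any two of the six $J_{ij}$, $i<j$, either anticommute or have product $\pm A$. In both cases their product has trace zero, so they are orthogonal. Hence $\varphi$ is injective on $\Lambda^2E_x$ and, being parallel, on every fibre of $\Lambda^2E$. This is the excluded case $(ii)$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Generic cases}\label{sec:generic}

The six excluded cases are called generic in \cite{HM}, and each of them admits non-closed examples \cite[Proposition 2 and Section 5]{HM}. They appear in the argument above as follows.

If $n\le4$, Lemma~\ref{lem:form} produces no form of positive degree. The same happens on the two four-dimensional eigenspaces of $A$ in the generic case $(8,4)$. For $(n,r)=(8,8)$, the computation in Lemma~\ref{lem:form} remains valid with $s=8$, but gives $\lambda=4=\frac n2$. The $28$ forms $J_{ij}$ span $\Lambda^2V$, so \eqref{eq:pairing} shows that $\Omega=0$.

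The four-form $\sum_{i<j}J_{ij}\wedge J_{ij}$ also vanishes in the non-generic cases $(16,9)$ and $(128,16)$. There $V$ is the isotropy representation of the symmetric pair $(\mathfrak f_4,\mathfrak{spin}(9))$ or $(\mathfrak e_8,\mathfrak{spin}(16))$, and has no non-zero invariant four-form \cite[Proposition 2.10]{MS2}. This is why Section~\ref{sec:largerank} works on the eigenspaces of $A$ rather than on $V$.

\end{document}
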